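\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Siegel operators beyond the canonical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the cuspidal Siegel operators for vector-valued modular forms on any $\Q$-simple group of Hermitian type, for every arithmetic subgroup and every weight above the threshold of square-integrability. The operators are surjective unless the domain is irreducible and the weight exceeds the threshold by $1/2$ or $1$, and in these two cases we identify the cokernel. At or below the threshold, surjectivity fails for small congruence subgroups. This extends a theorem of Ma for the canonical weight.
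\end{abstract}

\maketitle

\section{Introduction}

Which cusp forms on the boundary of a locally symmetric variety are boundary values of modular forms? In large weight all of them are, because Eisenstein series converge. Ma \cite{Ma1} treated the canonical weight, where they usually diverge, by mixed Hodge theory. We use the $\db$-equation to treat general vector-valued weights, including weights below the canonical one.

Let $\mathbb{G}$ be an adjoint $\Q$-simple group of $\Q$-rank $r\geq 1$ whose symmetric space $\D$ is Hermitian, with $d$ irreducible factors. Let $G$ be a connected finite cover of $\mathbb{G}(\R)^{\circ}$, let $\G<G$ be a subgroup with arithmetic image, and put $X=\G\backslash\D$. The cusps of $\D$ form flags $F_1\succ\cdots\succ F_r$, and $F_i$ is said to have \emph{corank} $i$. For a cusp $F$ of corank $i$, let $W(F)$ be the unipotent radical of its stabilizer and $U(F)$ the center of $W(F)$. The symmetric cone $C(F)\subset U(F)$ has $d$ irreducible factors, all of the same rank $\nu_i$. We put
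\[
N_i=d\nu_i,\qquad \kappa_i=\frac{\dim U(F)+\dim W(F)}{2N_i}\in\tfrac12\Z .
\]

Let $E$ be an irreducible automorphic vector bundle of weight $k$ in the sense of \S\ref{ssec: Siegel}. For Siegel modular forms of weight $(k_1\geq\cdots\geq k_g)$ this means $k=k_g$. We assume $2k\in\Z$, as is the case when $G$ is linear or a double cover of a linear group. Let $M(E)$ be the space of modular forms, and $M^{(i)}$ the subspace of forms vanishing at all cusps of corank $>i$. Our object is the total cuspidal Siegel operator
\[
\Phi^{(i)}:M^{(i)}\to B_i:=\bigoplus_{F\in\mathcal{C}(i)}S(F),
\]
where $\mathcal{C}(i)$ is the set of $\G$-classes of cusps of corank $i$ and $S(F)$ is the space of cusp forms on $F$. Its kernel is $M^{(i-1)}$. Its image turns out to be governed by the number
\[
s_i=k-\kappa_i .
\]
When $d=1$ there is a companion bundle $E^{\flat}$ of weight $k-2$ with the same space $B_i$ (\S\ref{ssec: lowering}). In the Siegel case it is obtained by subtracting $2$ from the last $i$ entries of the weight. We equip $B_i$ with the Petersson product.

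\begin{theorem}\label{thm: main}
Assume $B_i\ne0$ and $s_i>0$.

(1) If $s_i>1$ or $d>1$, then $\Phi^{(i)}$ is surjective. Thus $M^{(i)}/M^{(i-1)}\simeq B_i$.

(2) If $d=1$ and $s_i=1$, there is an orthogonal decomposition
\[
B_i=\im\Phi^{(i)}\oplus\Phi^{(i)}(M(E^{\flat})).
\]

(3) If $d=1$ and $s_i=1/2$, there is an orthogonal decomposition $B_i=\im\Phi^{(i)}\oplus\mathcal{R}_i$, where $\mathcal{R}_i$ is the space of leading coefficients of square-integrable exact harmonic $(0,1)$-forms defined in \S\ref{ssec: half}.
\end{theorem}

The forms in $M^{(i)}$ are square-integrable when $s_i<0$. We do not describe the image for $s_i\leq0$, but we show that there is no surjectivity theorem in that range.

\begin{theorem}\label{thm: fail}
Let $G$ be the group of real points of the simply connected cover of $\mathbb{G}$. If $s_i\leq0$ and $B_i\neq0$ for some congruence subgroup, then $\Phi^{(i)}$ fails to be surjective for every sufficiently small congruence subgroup.
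\end{theorem}

So for $d>1$ the range in Theorem \ref{thm: main} (1) is optimal for every $\mathbb{G}$. For $d=1$ the bound $s_i>1$ is sharp in general (\S\ref{sec: example}).

For $E=K_X$ we have $s_i=\dim U(F)/N_i\geq1$, and (1) applies unless $\dim U(F)=1$. This is Ma's calculation of the graded quotients of the corank filtration, which he identifies with the weight filtration on $F^nH^n(X)$, $n=\dim X$ (\cite{Ma1} Theorem 1.2 and Corollary 1.3). If $\dim U(F)=1$, then (2) applies with $E^{\flat}=\Omega_X^{n-1}$. A Hodge-theoretic form of this case is contained in \cite{Ma2} Theorem 4.1. For comparison, holomorphic Eisenstein series converge for $k>2\kappa_i$ (cf.~\cite{BB}, \cite{Ha}), which is about twice our bound.

Small weights have been studied for particular groups by analytic continuation of Eisenstein series. The closest work is that of Weissauer \cite{We} for ${\rm Sp}(2g,\Z)$, on which the statement of Theorem \ref{thm: main} is modelled. Shimura treated $0$-dimensional cusps for symplectic and unitary tube domains over totally real fields \cite{Sh1}, and series of Klingen type for symplectic groups \cite{Sh2}. For orthogonal groups see Kiefer \cite{Ki} and M\"uller--Scheithauer \cite{MS}. Ghitza--Mullane \cite{GM} used vanishing theorems for Siegel modular forms of scalar weight $k\geq g+2$. Our proof of Theorem \ref{thm: main} uses no Fourier coefficients, Hecke operators or $L$-functions, so it also covers exceptional groups and non-congruence subgroups.

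The proof has three steps. We first extend the boundary data to a harmonic section $v$ such that $h=\db v$ is square-integrable. We then determine the leading constant terms of $h$. Finally, for $d=1$, a Maass--Selberg relation gives
\[
\|Dh\|^2=c\,(1-s_i)\|h\|^2,\qquad c>0,
\]
for a suitable first order operator $D$. This forces $h=0$ when $s_i>1$. The first step is in the spirit of Colin de Verdi\`ere \cite{CdV}. The idea of controlling residues through invariant differential operators and positivity goes back to \cite{We}.

We collect preliminaries in \S\ref{sec: forms} and \S\ref{sec: reduction}. The three steps occupy \S\ref{sec: extension}, \S\ref{sec: leading} and \S\ref{sec: image}. Theorem \ref{thm: fail} is proved in \S\ref{sec: fail}, and \S\ref{sec: example} contains examples.

\section{Modular forms and cusps}\label{sec: forms}

\subsection{Cusps}\label{ssec: cusps}

We recall the structure of the cusps from \cite{AMRT} Chapter III, \cite{BB} \S3 and \cite{Lo}. Let $K<G$ be the stabilizer of a base point and $\mathfrak{g}_{\C}=\p^+\oplus\mathfrak{k}\oplus\p^-$ the Harish-Chandra decomposition. A tripotent $c\in\p^+$ gives an $\mathfrak{sl}_2$-triple $(c,H_c,\bar c)$. We scale the metric so that primitive tripotents have length $1$.

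A cusp $F$ of corank $j$ corresponds to a tripotent $e$ of rank $N=N_j$. Put $\xi=e+\bar e$. The stabilizer of $F$ is $L(F)W(F)$, where $L(F)$ centralizes $\xi$ and ${\rm ad}\,\xi$ has eigenvalues $1,2$ on ${\rm Lie}\,W(F)$. We write $\G(F)$ for its intersection with $\G$. Decompose
\[
\p^{\pm}=\p^{\pm}_2\oplus\p^{\pm}_1\oplus\p^{\pm}_0,\qquad \mathfrak{k}=\mathfrak{k}_{-1}\oplus\mathfrak{k}_0\oplus\mathfrak{k}_1,
\]
where $H_e$ acts by $\pm m$ on $\p_m^{\pm}$ and by $m$ on $\mathfrak{k}_m$. Then $\mathfrak{k}_1=[e,\p_1^-]$, and $\p_2^+$ is the complexification of a Euclidean Jordan algebra $J$ with unit $e$. For $x\in J$ put $L_x=x+\bar x$ and $H_x=[x,\bar e]$. The algebra $\mathfrak{k}_0$ is spanned by the $H_x$ and the centralizer of $\xi$ in $\mathfrak{k}$. A calculation in $\mathfrak{sl}_2$ gives
\begin{equation}\label{eqn: Iwasawa}
\bar x\equiv\tfrac12(L_x-H_x)\ \ (x\in J),\qquad Z\equiv-[e,Z]\ \ (Z\in\p_1^-)
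\end{equation}
modulo ${\rm Lie}\,W(F)_{\C}$.

We have $W(F)\backslash\D=F\times C(F)$. The factor $F$ is the symmetric space of a subgroup $G_F<L(F)$ with tangent spaces $\p_0^{\pm}$, and the $L_x$ are tangent to $C(F)$. Let $y_F$ be the Jordan determinant on $C(F)$, viewed as a function on $\D$. We rescale these functions so that the family $(y_F)_F$ is $\G$-equivariant. On $L(F)$ we have $L_x\log y_F=2\tr x$. The slice $\G(F)W(F)\backslash\{y_F=1\}$ is finitely covered by a product $X_F\times Z_F$ of finite volume quotients of $F$ and of $\{y_F=1\}\subset C(F)$. The volume element of $\G(F)\backslash\D$ is $y_F^{-\kappa_j}\,d\log y_F\,d\sigma$ for a measure $d\sigma$ on $\G(F)\backslash\{y_F=1\}$. We write $\langle\ ,\ \rangle_F$ for the inner product defined by $d\sigma$.

Let $k_{can}$ be the weight of $K_{\D}$, and $a$ the multiplicity of the restricted roots $(\gamma_l\pm\gamma_m)/2$ of an irreducible factor of $\D$. The integer $a\geq1$ is only relevant when some $\nu_j>1$. Counting dimensions in the Peirce decomposition gives
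\begin{equation}\label{eqn: kappa}
\kappa_j=k_{can}-1-a(\nu_j-1)/2 .
\end{equation}
In particular $s_1<\cdots<s_r$. If $j<r$, then $F$ is again a domain of the kind we consider, with $d$ factors and canonical weight $k_{can}-a\nu_j$. Its cusps are the cusps $F'\prec F$. If $F'$ has corank $l$ in $\D$, its invariant $\kappa$ as a cusp of $F$ is therefore
\begin{equation}\label{eqn: relative}
\kappa_l-a\nu_j/2 .
\end{equation}

\subsection{Siegel operators}\label{ssec: Siegel}

The bundle $E$ is given by an irreducible unitary representation $V$ of $K$. Everything below applies equally to multiples of $V$. A section of $E$ is a $K$-map $\varphi\colon V\to C^{\infty}(G)$, which we also view as a $V^{\vee}$-valued function. A $(0,1)$-form is a $K$-map on $\p^-\otimes V$, and $\db\varphi(Z\otimes w)=Z\varphi(w)$. Integrals over $X$ are understood as integrals over $\G\backslash G$. The Laplacian $\Box=\db^{*}\db+\db\db^{*}$ is an affine function of the Casimir operator, the same in all degrees \cite{OO}.

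We say that $E$ has \emph{weight} $k$ if, for every primitive tripotent $c$, the smallest eigenvalue of $H_c$ on $V$ is $k$. If $d=1$, every $E$ has a weight. Let $M(E)$ be the space of $\G$-invariant holomorphic sections of moderate growth, and $M(F)$ the corresponding space for the group $\G(F)W(F)$. The constant term $\varphi_F$ of a section $\varphi$ is its average over $(\G\cap W(F))\backslash W(F)$. The Siegel operator $M(E)\to M(F)$ is $\varphi\mapsto\varphi_F$. By (A1) below it agrees with the usual limit towards $F$. The subspace $S(F)\subset M(F)$ is defined by the vanishing of the constant terms along all $F'\prec F$.

Let $V_F\subset V$ be the lowest eigenspace of $H_e$. It is the orthogonal complement of $\mathfrak{k}_1V$ and is irreducible under $\mathfrak{k}_0$. By \eqref{eqn: Iwasawa}, a $W(F)$-invariant section $u$ satisfies on $L(F)$
\begin{equation}\label{eqn: dbar}
|\db u|^2=\frac14\sum_x|L_xu-u\circ H_x|^2+\sum_Z|u\circ[e,Z]|^2+|\db_Fu|^2,
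\end{equation}
where $x$ and $Z$ run over orthonormal bases of $J$ and $\p_1^-$, and $\db_F$ is the derivative along $\p_0^-$.

\begin{lemma}\label{lem: MF}
Suppose $M(F)\neq0$. Then $E$ has a weight $k$, and $H_x$ acts on $V_F$ by $k\tr x$. A $W(F)$-invariant section is holomorphic if and only if, on $L(F)$, it takes values in $V_F^{\vee}$ and is $y_F^{k/2}$ times a function killed by $\db_F$ and all $L_x$. The same conclusions hold for every $F''\succ F$, and the elements of $M(F)$ are $W(F'')$-invariant.
\end{lemma}

\begin{proof}
Let $0\ne\phi\in M(F)$. By \eqref{eqn: dbar}, $\phi(m)\in V_F^{\vee}$ and $\phi(m\exp tL_x)=\phi(m)\circ e^{tH_x}$ for $m\in L(F)$. Since $H_x$ is Hermitian, $|\phi|^2$ is convex along the geodesics of $Z_F$. It is therefore constant along $Z_F$ by Poincar\'e recurrence. So the $H_x$ with $\tr x=0$ have a nonzero common kernel in $V_F$. This kernel is $\mathfrak{k}_0$-stable, hence equal to $V_F$. Thus $H_x=k\tr x$ on $V_F$ for some $k$.

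Choose a primitive idempotent $c$ in each factor of $J$. For a suitable ordering of the roots, $H_e$ and these $H_c$ are dominant. A lowest weight vector of $V$ then lies in $V_F$ and minimizes each $H_c$, so $E$ has weight $k$. The description of holomorphic sections now follows from \eqref{eqn: dbar}.

Since $H_c\geq k$ for all primitive $c$, the assertion on $H_x$ is equivalent to $H_e$ having the eigenvalue $Nk$. This condition passes to $F''$. Finally, $\phi$ is invariant under the group generated by $W(F)$ and the $\exp L_x$ with $\tr x=0$, which contains $W(F'')$.
\end{proof}

Thus restriction to $G_F$ identifies $M(F)$ with a space of modular forms on $F$ with values in the bundle $E_F$ given by $V_F$, and $\langle\ ,\ \rangle_F$ is the Petersson product. From now on $E$ has weight $k$.

\begin{lemma}\label{lem: Laplace}
Let $s=s_j>0$. For sections $u$ invariant under $W(F)$ and $\exp\R\xi$,
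\[
\Box(y_F^{\lambda+\kappa_j/2}u)=y_F^{\lambda+\kappa_j/2}\bigl(N(s^2/4-\lambda^2)+\Box'\bigr)u,\qquad
\Box'=\tfrac14\nabla^*\nabla+\db_F^*\db_F+\Theta .
\]
Here $\nabla$ is the derivative along $Z_F$ and $\Theta\geq0$ is a constant endomorphism. Moreover, $y_F^{k/2}u$ is holomorphic if and only if $\nabla u=\db_Fu=\Theta u=0$.
\end{lemma}

\begin{proof}
The operator $\Box$ is associated with the quadratic form \eqref{eqn: dbar}. Take a basis of $J$ containing $e/\sqrt N$. For the other basis vectors, $L_x$ is skew-adjoint and commutes with $u\mapsto u\circ H_x$, so the cross terms cancel. The adjoint of $\xi=2Ny_F\partial/\partial y_F$ is $2N\kappa_j-\xi$, so $e/\sqrt N$ contributes $(H_e-N\kappa_j)^2/4N-N\lambda^2$. This gives the formula with
\[
(\Theta u,u)=\frac{|u\circ(H_e-N\kappa_j)|^2-N^2s^2|u|^2}{4N}+\frac14\sum_{x\perp e}|u\circ H_x|^2+\sum_Z|u\circ[e,Z]|^2 .
\]
The first term is nonnegative because $H_e-N\kappa_j\geq Ns>0$. The last assertion follows from \eqref{eqn: dbar}.
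\end{proof}

\subsection{Lowering operators}\label{ssec: lowering}

We abbreviate $y=y_F$. We write $Z_2$ for the $\p_2^-$-component of $Z\in\p^-$, and regard $\p_2^-$ as a Jordan algebra with unit $\bar e$.

\begin{lemma}\label{lem: Taylor}
On $L(F)$ we have $\sum_m Z^my^z/m!=y^z\det(\bar e-Z_2)^{-z}$ as power series in $Z\in\p^-$.
\end{lemma}

\begin{proof}
It suffices to evaluate at the identity. A monomial in $S(\p^-)$ with a factor in $\p_0^-$ gives zero, since $y$ is left $G_F$-invariant. By \eqref{eqn: Iwasawa} and the right $K$-invariance of $y$, a monomial $Zp$ with $Z\in\p_1^-$ has the same effect as $-[[e,Z],p]$. This has smaller degree and lies in the ideal generated by $\p_1^-+\p_0^-$. By induction the whole ideal gives zero.

If $Z=\sum t_l\bar c_l$ for a Jordan frame $(c_l)$ of $J$, then \eqref{eqn: Iwasawa} shows that the series is $y^z\prod(1-t_l)^{-z}$. Such $Z$ are Zariski dense in $\p_2^-$.
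\end{proof}

If $d=1$, let $\mathcal{P}\subset\p^-\otimes\p^-$ be the span of the $Z\otimes Z$ with $Z$ of rank one. For such $Z$ we have $\det(\bar e-Z_2)=1-\tr Z_2$. If $d>1$, let $\mathcal{P}$ be the tensor product of the spaces $\p^-$ of two different factors of $\D$. For a $(0,1)$-form $h$, let $Dh$ be the restriction of $Z\otimes Z'\otimes w\mapsto Zh(Z'\otimes w)$ to $\mathcal{P}\otimes V$. Since $\p^-$ kills $\phi\in M(F)$, Lemma \ref{lem: Taylor} gives on $L(F)$
\begin{equation}\label{eqn: D}
\db(y^z\phi)=z\,y^z\tr\otimes\phi,\qquad
D\db(y^z\phi)=\begin{cases}z(z+1)\,y^z\,q\otimes\phi&(d=1)\\ z^2\,y^z\,q\otimes\phi&(d>1),\end{cases}
\end{equation}
where $\tr$ is the form $Z\mapsto\tr Z_2$, of squared norm $N$, and $q\neq0$ is the restriction of $\tr\otimes\tr$ to $\mathcal{P}$.

Now let $d=1$, let $F$ have corank $i$ with $M(F)\ne0$, and put $\nu=\nu_i$. The determinant of $J$ is an element $\Delta_F\in S^{\nu}(\p_2^-)$. It spans a character of $\mathfrak{k}_0$ on which $H_x=-2\tr x$. Hence $\Delta_F\otimes V_F$ is an irreducible $\mathfrak{k}_0$-submodule of the lowest $H_e$-eigenspace of $S^{\nu}(\p^-)\otimes V$. It generates an irreducible $K$-module $V^{\flat}$ with $V^{\flat}_F=\Delta_F\otimes V_F$, which is independent of $F$. This defines the bundle $E^{\flat}$, of weight $k-2$.

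By Lemma \ref{lem: MF}, the rule $\phi^{\flat}(\Delta_F\otimes w)=y^{-1}\phi(w)$ on $L(F)$ identifies the spaces $M(F)$, and the spaces $S(F)$, for $E$ and $E^{\flat}$. For a cusp of corank $l>i$, the eigenvalues of its element $H_e$ on $V^{\flat}$ are at least $\nu_lk-2\nu>\nu_l(k-2)$. By Lemma \ref{lem: MF}, all forms in $M(E^{\flat})$ vanish at such a cusp. We thus obtain $\Phi^{(i)}\colon M(E^{\flat})\to B_i$.

Taking $\nu$ derivatives along $\p^-$ and restricting to $V^{\flat}$ defines an operator from sections of $E$ to sections of $E^{\flat}$. It factors as $D^{\flat}\circ\db$, where $D^{\flat}$ is invariant of order $\nu-1$. Lemma \ref{lem: Taylor} and the Cayley identity $\det(\partial)\det^{t}=\prod_{m=0}^{\nu-1}(t+ma/2)\det^{t-1}$ (\cite{FK} Proposition VII.1.4) give
\begin{equation}\label{eqn: Cayley}
D^{\flat}\db(y^z\phi)=\beta(z)\,y^{z+1}\phi^{\flat},\qquad \beta(z)=\prod_{m=0}^{\nu-1}(z-ma/2).
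\end{equation}
Note that $\beta(-1)\neq0$ and $\beta'(0)\neq0$.

\section{Reduction theory}\label{sec: reduction}

\subsection{An exhaustion function}

Let $\Sg$ be a Siegel set for the minimal rational parabolic subgroup that stabilizes a flag $F_1\succ\cdots\succ F_r$. Define $\alpha=(\alpha_1,\dots,\alpha_r)$ by
\[
\log y_{F_j}=\sum_l\min(N_j,N_l)\,\alpha_l .
\]
Up to positive factors and additive constants, the $\alpha_l$ are the simple roots. On $\Sg$ they are bounded below and the remaining coordinates are bounded. The volume element is comparable to $\exp(-\sum N_l\kappa_l\alpha_l)d\alpha$, so we put
\[
|\varphi|_*=|\varphi|\exp\bigl(-\tfrac12\textstyle\sum N_l\kappa_l\alpha_l\bigr).
\]

Finitely many Siegel sets cover $X$, and a Siegel set meets only finitely many $\G$-translates of another one \cite{Bo}. For all cusps $F\neq F_j$ of corank $j$ we have, uniformly on $\Sg$,
\begin{equation}\label{eqn: height}
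\log y_F\leq\log y_{F_j}-c\,\alpha_j+C,
\end{equation}
with $c>0$ independent of $\Sg$. Indeed, a negative power of $y_F$ is comparable to the norm of an integral generator of $\bigwedge^{\rm top}{\rm Lie}\,U(F)$. By the Bruhat decomposition this vector has a nonzero component in an extreme weight other than the highest one (cf.~\cite{Bo} \S14--\S16). It follows from \eqref{eqn: height} that $\alpha$ is well defined on $X$ up to a bounded error, and that two Siegel sets meeting where $\alpha_j$ is large have the same $F_j$.

For $F$ of corank $j$, put $b_F=N_j^{-1/2}\log y_F$. Let $\varrho=\max_Fb_F$, the maximum being over all cusps. This is a Lipschitz function on $X$. Exhaustions of this type were studied by Leuzinger \cite{Le}.

\begin{lemma}\label{lem: rho}
There are $\delta,c'>0$ such that the following hold on each $\Sg$ when $|\alpha|$ is large.

(1) $\varrho$ is comparable to $|\alpha|$.

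(2) If $b_F>(1-\delta)\varrho$ and $F$ has corank $j$, then $F=F_j$ and $\alpha_j\geq c'\varrho$. In particular $\varrho=\max_jb_{F_j}$.

(3) If $\sum_{l\neq j}\alpha_l\leq\delta\alpha_j$, then $\varrho=b_{F_j}$.
\end{lemma}

\begin{proof}
By \eqref{eqn: height}, $\varrho=\max b_{F_j}+O(1)$, which gives (1). Put $t_l=\log y_{F_l}$ and $t_0=N_0=0$. Then
\[
\alpha_j=\frac{t_j-t_{j-1}}{N_j-N_{j-1}}-\frac{t_{j+1}-t_j}{N_{j+1}-N_j},
\]
where the second term is absent for $j=r$. In (2) we have $t_l\leq\varrho\sqrt{N_l}$ for all $l$, and $t_j\geq(1-\delta)\varrho\sqrt{N_j}-C$. The square root is increasing and strictly concave, so $\alpha_j\geq c'\varrho$ for all small $\delta$. After decreasing $\delta$, \eqref{eqn: height} forces $F=F_j$. Finally, (3) holds because $\min(N_j,N_l)/\sqrt{N_l}$ has a strict maximum at $l=j$.
\end{proof}

\subsection{Exponents}

A section of a homogeneous bundle is \emph{automorphic} if its components are automorphic forms. Its constant term along a cusp $F$ of corank $j$ is then a finite sum of components
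\[
y_F^{\lambda+\kappa_j/2}\sum_m(\log y_F)^m\varphi_m,
\]
with $\varphi_m$ invariant under $\exp\R\xi$. The numbers $\lambda$ that occur are the \emph{exponents} along $F$. For example, a nonzero element of $M(F)$ has the single exponent $s_j/2$. Similarly, for $I\subset\{1,\dots,r\}$, the iterated constant term along $(F_l)_{l\in I}$ has joint exponents $(\lambda_l)_{l\in I}$. We use the following facts (\cite{La} \S3 and \S5; \cite{MW} I.2.10, I.4.1, I.4.11). Here $Q>0$ is arbitrary and $C$ does not depend on $Q$.
\begin{itemize}
\item[(A1)] On $\Sg$ we have $|\varphi-\varphi_{F_j}|\ll e^{C|\alpha|-Q\alpha_j}$.
\item[(A2)] On $\Sg$, summing over all $I$ and all joint exponents, we have
\[
|\varphi|_*\ll(1+|\alpha|)^C\sum_{I,\lambda}\exp\Bigl(\sum_{l\in I}N_l\re(\lambda_l)\alpha_l-Q\sum_{l\notin I}\alpha_l\Bigr).
\]
\item[(A3)] $\varphi$ is square-integrable on $X$ if and only if all its exponents have negative real part.
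\end{itemize}
The first two also apply to automorphic sections for $\G(F_j)W(F_j)$. In that case (A2) holds for all real $\alpha_j$, with the sum restricted to $I\ni j$.

\section{Harmonic extension}\label{sec: extension}

\subsection{A closed range theorem}

\begin{proposition}\label{prop: closed}
For all small $\ve>0$, the closure of $\db$ on $C_c^{\infty}(X,E)$ has closed range with respect to the norms $\|e^{-\ve\varrho}\cdot\|$.
\end{proposition}

\begin{proof}
Conjugating by $e^{\ve\varrho}$, we consider $\db_{\ve}=\db+\ve\,\db\varrho$ with the unweighted norms. The Bochner formula gives
\begin{equation}\label{eqn: Bochner}
\|u\|_{H^1}\ll\|\db_{\ve}u\|+\|u\|
\end{equation}
for compactly supported $u$. By Rellich's lemma it suffices to prove $\|u\|\leq C\|\db_{\ve}u\|$ for $u$ supported in $\{\varrho>R\}$, with $R$ large and $C$ independent of $R$.

Using functions of the ratios $b_F/\varrho$, we get a partition of unity on this set which is subordinate to the regions $\{b_F>(1-\delta)\varrho\}$ and has gradients $O(1/R)$. So we may assume that $u$ is supported in one region. By Lemma \ref{lem: rho} (2), this region is identified with a $W(F)$-invariant open subset of $\G(F)\backslash\D$. On it $\varrho$ is $W(F)$-invariant, and $\xi\varrho$ lies almost everywhere between two positive constants. Thus $u\mapsto u_F$ is an orthogonal projection commuting with $\db_{\ve}$, and we may treat the cases $u_F=0$ and $u_F=u$ separately.

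Let $u_F=0$. Since $\alpha_j\geq c'R$, a fixed basis of ${\rm Lie}\,W(F)$ gives vector fields of length $O(e^{-cR})$ for some $c>0$. The Poincar\'e inequality on $(\G\cap W(F))\backslash W(F)$ yields $\|u\|\ll e^{-cR}\|u\|_{H^1}$, and \eqref{eqn: Bochner} gives the estimate.

Let $u_F=u$. Write $u=e^{N\kappa_jt}w(t)$ along an orbit of $\exp t\xi$, so that the norm becomes that of $L^2(dt)$. By \eqref{eqn: Iwasawa}, on the $\mu$-eigenspace of $H_e$ the $\bar e$-component of $2\db_{\ve}u$ is $w'+Pw$, where $P=N\kappa_j-\mu+\ve\,\xi\varrho$. For small $\ve>0$ the function $P$ has constant sign and is bounded away from $0$, whether or not $\mu=N\kappa_j$. Now $\re\int(w'+Pw)\bar w=\int P|w|^2$ gives the estimate.
\end{proof}

\subsection{Boundary systems}

Let $i_0$ be the smallest corank with $s_{i_0}\geq0$. A \emph{boundary system} is a $\G$-equivariant family of forms $f_F\in M(F)$, indexed by the cusps of corank $\geq i_0$, such that $(f_F)_{F'}=f_{F'}$ for $F'\prec F$. By Lemma \ref{lem: MF} and (A2),
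\begin{equation}\label{eqn: size}
|f_{F_{i_0}}|_*\ll(1+|\alpha|)^C\exp\bigl(\tfrac12\textstyle\sum_lN_ls_l\alpha_l\bigr)\quad\text{on }\Sg .
\end{equation}
An \emph{extension} of the system is a smooth section $\tilde f$ on $X$ such that $\db\tilde f\in L^2$ and such that $|\tilde f-f_{F_{i_0}}|_*$ decays exponentially in $|\alpha|$ on each Siegel set.

\begin{lemma}\label{lem: glue}
Every boundary system has an extension. A modular form is an extension of the system of its constant terms.
\end{lemma}

\begin{proof}
Let $\Sg'$ be a second Siegel set, with flag $(F'_l)$. We claim that $|f_{F_{i_0}}-f_{F'_{i_0}}|_*$ decays exponentially on $\Sg\cap\Sg'$. Fix a small $\ve>0$. Where $\alpha_m\leq\ve|\alpha|$ for all $m\geq i_0$, both terms decay by \eqref{eqn: size}, because $s_l<0$ for $l<i_0$. Where $\alpha_m>\ve|\alpha|$ for some $m\geq i_0$ and $|\alpha|$ is large, we have $F_m=F_m'$. There both terms differ from $f_{F_m}$ by a rapidly decreasing error, by (A1). This proves the claim. The same argument proves the second assertion of the lemma.

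Take a $\G$-equivariant partition of unity on $\D$ with bounded gradients, subordinate to the translates of finitely many Siegel sets, and use it to glue the sections $f_{F_{i_0}}$. These are holomorphic, so the claim shows that the result is an extension.
\end{proof}

Let $\mathcal{H}$ be the space of square-integrable $E$-valued $(0,1)$-forms $h$ on $X$ such that $\db^*h=0$ and $h=\db v$ for some smooth section $v$ on $X$.

\begin{proposition}\label{prop: h}
Let $\tilde f$ be an extension of a boundary system, and let $h$ be the component of $\db\tilde f$ orthogonal to $\db C_c^{\infty}(X,E)$. Then $h\in\mathcal{H}$. If $h=0$, there is $v\in M(E)$ with $v_F=f_F$ in all coranks $j$ with $s_j>0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: closed}, $\db\tilde f-h=\db u$ with $e^{-\ve\varrho}u\in L^2$. Put $v=\tilde f-u$. Then $\db v=h$ and $\Box v=0$, so $v$ is smooth. If $h=0$, then $v$ is holomorphic, and it has moderate growth by the mean value inequality.

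The section $v_F-f_F\in M(F)$ lies in $e^{\ve\varrho}L^2$ on the part of a Siegel set where the $\alpha_l$ with $l\neq j$ are bounded. Its exponent is $s_j/2>0$, so it vanishes if $\ve$ was chosen small enough.
\end{proof}

We call $h$ the \emph{obstruction} of the boundary system.

\section{Leading terms of harmonic forms}\label{sec: leading}

\subsection{Exponents of the obstruction}

\begin{lemma}
Every $h=\db v\in\mathcal{H}$ is automorphic, and all its derivatives are square-integrable.
\end{lemma}

\begin{proof}
Since $\Box h=0$, the second assertion follows from elliptic regularity. Let $z$ be a central element of $U(\mathfrak{g}_{\C})$ that kills $U(\mathfrak{g}_{\C})\otimes_{U(\mathfrak{k}+\p^-)}V$. On sections of $E$ it factors as $D_z\circ\db$ with an invariant operator $D_z$. So $zh=\db(D_zh)$ is coclosed and has a square-integrable primitive. Hence $zh=0$. Thus $h$ is square-integrable, $K$-finite and has an infinitesimal character, so it is automorphic.
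\end{proof}

\begin{proposition}\label{prop: leading}
Let $h\in\mathcal{H}$ and let $F$ have corank $j$. Every exponent of $h$ along $F$ other than $-s_j/2$ has real part $<-s_j/2$. The component of exponent $-s_j/2$ is zero if $s_j\leq0$. If $s_j>0$, it equals $\db(y_F^{-s_j}g_F)$ for a unique cusp form $g_F=g_F(h)\in S(F)$.
\end{proposition}

\begin{proof}
Call $\re\lambda+s_j/2$ the \emph{defect} of an exponent $\lambda$ in corank $j$. Let $\theta$ be the largest defect of an exponent of $h$. We may assume $\theta\geq0$. We show by induction on $j$ that every component $h_{F,\lambda}$ of defect $\theta$ in corank $j$ has $\lambda=-s_j/2$ and is of the stated form. By (A3) we have $-s_j/2\leq\re\lambda<0$, so $s=s_j>0$.

\emph{Step 1: a primitive.} Write $h=\db v$. By \eqref{eqn: Iwasawa}, $\xi v_F-v_F\circ H_e$ is twice the $\bar e$-component of $h_F$. So $v_F$ is also a finite sum of components. Let
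\[
u=y_F^{\lambda+\kappa_j/2}\sum_{m=0}^{M}(\log y_F)^mu_m,\qquad u_M\neq0,
\]
be its component of exponent $\lambda$. Then $\db u=h_{F,\lambda}$ and $\Box u=0$. The operator $\xi-H_e$ is invertible on sections of exponent $\lambda$, because $2N\re\lambda+N\kappa_j<Nk$. Hence the $u_m$ and their derivatives satisfy the bounds that (A2) gives for $h_{F,\lambda}$.

\emph{Step 2: integrability.} On the slice $y_F=1$ we can eliminate $\alpha_j$. The $\alpha_l$ with $l<j$ are the unbounded coordinates of $Z_F$, and those with $l>j$ are the unbounded coordinates of $X_F$. Up to polynomial factors, (A2) bounds $|u_m|_*$ by a sum of terms
\[
\exp\Bigl(\sum_{l<j}N_l\re(\lambda_l-\lambda)\alpha_l+\sum_{l>j}\re(N_l\lambda_l-N_j\lambda)\alpha_l\Bigr),
\]
where $\lambda_l$ is taken very negative for $l\notin I$.

For $l>j$ we have $\re\lambda_l\leq\theta-s_l/2<\re\lambda<0$ and $N_l>N_j$. So the coefficient of $\alpha_l$ is negative, and $u_m$ is square-integrable along $X_F$.

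For $l<j$ the defect of $\lambda_l$ is strictly less than $\theta$. Indeed, by induction the components of defect $\theta$ in corank $l$ are cuspidal, so they have no constant term along $F$. Thus $\re(\lambda_l-\lambda)<(s_j-s_l)/2$. The volume element of $Z_F$ is comparable to $\exp(-\sum_{l<j}N_l(s_j-s_l)\alpha_l)$. Writing $\|\cdot\|_{X_F}$ for the $L^2$-norm along $X_F$, we conclude that $\|u_m\|_{X_F}\in L^1(Z_F)$. The same holds for all derivatives of $u_m$.

\emph{Step 3: positivity.} Put $w=u_M$. By Lemma \ref{lem: Laplace}, $\Box'w=\mu w$ with $\mu=N(\lambda^2-s^2/4)$. We have $\re\mu\leq0$, with equality only for $\lambda=-s/2$. Consider the function $\phi=(1+\|w\|_{X_F}^2)^{1/2}$ on $Z_F$. Integration by parts along $X_F$ and the Cauchy--Schwarz inequality give
\[
{\rm div}\,{\rm grad}\,\phi\ \geq\ \frac{\|\nabla w\|^2_{X_F}}{\phi^3}+\frac4\phi\Bigl(\|\db_Fw\|^2_{X_F}+\|\Theta^{1/2}w\|^2_{X_F}-\re\mu\,\|w\|_{X_F}^2\Bigr).
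\]
All terms on the right are nonnegative. Since $|{\rm grad}\,\phi|\leq\|\nabla w\|_{X_F}$ is integrable and $Z_F$ is complete, the left side has integral zero. Therefore $\lambda=-s/2$, $\theta=0$, and $\nabla w=\db_Fw=\Theta w=0$.

If $M\geq1$, the next coefficient of the equation $\Box u=0$ reads $\Box'u_{M-1}=2NM\lambda w$. We pair this with $w$ and integrate by parts, which is allowed by Step 2 because $\|w\|_{X_F}$ is constant. This gives $w=0$, a contradiction. Hence $M=0$, and $g_F=y_F^su$ lies in $M(F)$ by Lemma \ref{lem: Laplace}.

\emph{Step 4: cuspidality.} Suppose that $g_F$ has a nonzero constant term along $F'\prec F$ of corank $l$. This term is holomorphic, so its exponent is at least $s_l/2$ by \eqref{eqn: dbar}. Then $h$ has an exponent along $F'$ of defect at least $s_l-s_jN_j/N_l>0$. This contradicts $\theta=0$.
\end{proof}

\subsection{A Maass--Selberg relation}

Call a square-integrable automorphic $(0,1)$-form $h'$ \emph{admissible} if $\db^*h'=0$ and the following holds for each cusp $F$, say of corank $j$. The exponents other than $-s_j/2$ have real part $<-s_j/2$, and the component $h'_{F,0}$ of exponent $-s_j/2$ is the image of an element of $y_F^{-s_j}S(F)$ under an invariant differential operator. For a boundary system we put
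\[
\psi_F=\db\log y_F\otimes f_F=\frac{d}{dz}\Big|_{z=0}\db(y_F^zf_F).
\]

\begin{proposition}\label{prop: MS}
If $\tilde f$ is an extension of $(f_F)$ and $h'$ is admissible, then
\[
\langle\db\tilde f,h'\rangle=\sum_{j:\,s_j>0}\ \sum_{F\in\mathcal{C}(j)}\langle\psi_F,h'_{F,0}\rangle_F .
\]
\end{proposition}

\begin{proof}
The integrals on the right converge, because the integrands are constant along $Z_F$ and rapidly decreasing along $X_F$. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $h'$ is orthogonal to $\db(\chi(\varrho-R)\tilde f)$, we have
\[
\langle\db\tilde f,h'\rangle=-\lim_{R\to\infty}\langle\chi'(\varrho-R)\,\db\varrho\otimes\tilde f,h'\rangle .
\]
The components $h'_{F,0}$ are cuspidal, so a joint exponent of $h'$ has $\re\lambda_l=-s_l/2$ for at most one $l$. By (A2) and \eqref{eqn: size} there is $c>0$ with
\begin{equation}\label{eqn: rays}
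|\tilde f|_*\,|h'|_*\ll(1+|\alpha|)^C\sum_j\exp\Bigl(-c\sum_{l\neq j}\alpha_l\Bigr).
\end{equation}
Hence, for any fixed $\ve>0$, only the parts of the shell $R\leq\varrho\leq R+1$ where $\sum_{l\neq j}\alpha_l\leq\ve R$ for some $j$ contribute to the limit.

If $\ve$ is small, then on such a part $\varrho=b_F$ with $F=F_j$, and we may integrate on $\G(F)\backslash\D$ (Lemma \ref{lem: rho}). By (A1) we may replace $h'$ by $h'_F$. The exponents other than $-s_j/2$ contribute $O(e^{(C\ve-c)R})$, so we may replace $h'_F$ by $h'_{F,0}$. This is zero unless $s_j>0$, and in that case we may replace $\tilde f$ by $f_F$.

The integrand is now $-\chi'(b_F-R)(\psi_F,h'_{F,0})|_{y_F=1}\,db_F\,d\sigma$. As $R\to\infty$ the domain of integration exhausts the slice, and dominated convergence gives the formula.
\end{proof}

For sections of the type occurring here, with opposite exponents and no logarithms, an invariant differential operator $D'$ satisfies
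\begin{equation}\label{eqn: adjoint}
\langle D'\varphi,\varphi'\rangle_F=\langle\varphi,D'^{*}\varphi'\rangle_F .
\end{equation}
To see this, integrate by parts on $\G(F)\backslash\D$ with $\eta(\log y_F)\varphi$ in place of $\varphi$, where $\eta\in C_c^{\infty}(\R)$ has integral $1$. The terms containing a derivative of $\eta$ integrate to zero.

\section{The image of the Siegel operators}\label{sec: image}

In this section we prove Theorem \ref{thm: main}. We fix $i$ with $s=s_i>0$ and $B_i\neq0$. For $h\in\mathcal{H}$ we write $g(h)=(g_F(h))_{F\in\mathcal{C}(i)}\in B_i$.

\subsection{Surjectivity}

An \emph{Eisenstein system} for $f\in B_i$ is a boundary system which is zero in corank $>i$, equals $f$ in corank $i$, and has $f_F\perp S(F)$ in corank $<i$. The cuspidal projection on $F$ preserves holomorphy and commutes with the stabilizer of $F$. So the last condition makes $f_F$ orthogonal to all cuspidal automorphic sections on $F$, of any level.

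\begin{proposition}\label{prop: key}
Let $h$ be the obstruction of an Eisenstein system for $f$. Then
\begin{equation}\label{eqn: norm}
\|h\|^2=-N_i\,s\,\langle f,g(h)\rangle .
\end{equation}
If $s>1$ or $d>1$, then $h=0$.
\end{proposition}

\begin{proof}
Let $D'$ be an invariant differential operator on $(0,1)$-forms. It commutes with the Casimir operator, so $h'=D'^*D'h$ is harmonic. Being square-integrable, $h'$ is coclosed, and it is admissible by Proposition \ref{prop: leading}. We have $\langle\db\tilde f,h'\rangle=\langle h,h'\rangle=\|D'h\|^2$. In Proposition \ref{prop: MS} the terms of corank $\neq i$ vanish by the definition of an Eisenstein system. With \eqref{eqn: adjoint} we obtain
\begin{equation}\label{eqn: MS}
\|D'h\|^2=\sum_{F\in\mathcal{C}(i)}\langle D'\psi_F,\,D'\db(y_F^{-s}g_F)\rangle_F .
\end{equation}
For $D'=1$ this is \eqref{eqn: norm}, by \eqref{eqn: D}.

Now take $D'=D$. If $d=1$, then \eqref{eqn: D} gives $D\psi_F=q\otimes f_F$ and
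\[
\|Dh\|^2=-s(1-s)|q|^2\langle f,g(h)\rangle=\frac{|q|^2}{N_i}\,(1-s)\,\|h\|^2 .
\]
So $h=0$ if $s>1$. If $d>1$, then \eqref{eqn: D} gives $D\psi_F=0$, so $Dh=0$. The component of $Dh$ of exponent $-s/2$ along $F$ is $s^2y_F^{-s}q\otimes g_F$. Hence $g(h)=0$, and $h=0$ by \eqref{eqn: norm}.
\end{proof}

We say that we are in the \emph{special case} if $d=a=1$, $i=\nu_2=2$ and $s_1=0$. This is the case of ${\rm Sp}(2g,\Q)$ with $k=g$ and $i=2$. It has $s=1/2$.

\begin{lemma}\label{lem: Eis}
Outside the special case, every $f\in B_i$ has an Eisenstein system.
\end{lemma}

\begin{proof}
We construct $f_F$ by descending induction on the corank $j$ of $F$, where $i_0\leq j<i$. The group $\G_F=G_F\cap\G(F)W(F)$ is arithmetic in $G_F$. By Lemma \ref{lem: MF}, $E_F$ is a multiple of an irreducible bundle of weight $k$. The forms $f_{F'}$ with $F'\prec F$ restrict to an Eisenstein system for $(G_F,\G_F,E_F)$.

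By \eqref{eqn: relative}, the invariants of the cusps of $F$ are $s'_l=s_l+a\nu_j/2>0$ for $l>j$. By \eqref{eqn: kappa},
\[
s_i'=s_j+a\nu_i/2\geq1,
\]
with equality only if $s_j=0$, $a=1$ and $\nu_i=2$. So $s_i'>1$ or $d>1$. Propositions \ref{prop: key} and \ref{prop: h}, applied to $F$, give a modular form on $F$ with the prescribed constant terms at all its cusps.

Exactly one such form is orthogonal to the cusp forms. By Lemma \ref{lem: MF} it corresponds to a $W(F)$-invariant holomorphic section $f_F$ of $E$. By uniqueness $f_F$ is $\G(F)$-invariant, and the family $(f_F)$ is $\G$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (1)]
Every $f\in B_i$ has an Eisenstein system by Lemma \ref{lem: Eis}. Its obstruction vanishes by Proposition \ref{prop: key}. Proposition \ref{prop: h} gives $v\in M^{(i)}$ with $\Phi^{(i)}(v)=f$.
\end{proof}

\subsection{The case $s_i=1$}

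\begin{proof}[Proof of Theorem \ref{thm: main} (2)]
Put $B^{\flat}=\Phi^{(i)}(M(E^{\flat}))$. Let $h$ be the obstruction of an Eisenstein system for $f\in B_i$. By \eqref{eqn: Cayley}, the section $D^{\flat}\db(y_F^{-1}g_F)=\beta(-1)g_F^{\flat}$ is holomorphic. So \eqref{eqn: MS} with $D'=\db D^{\flat}$ shows that $D^{\flat}h\in M(E^{\flat})$. The constant term of this form along $F\in\mathcal{C}(i)$ has the single exponent $-1/2$, so it equals $\beta(-1)g_F^{\flat}$. Thus $g(h)\in B^{\flat}$. If $f\perp B^{\flat}$, then $h=0$ by \eqref{eqn: norm}, and $f\in\im\Phi^{(i)}$.

It remains to show $\im\Phi^{(i)}\perp B^{\flat}$. Let $\varphi\in M(E^{\flat})$ have constant terms $g_F^{\flat}$ in corank $i$, and put $h'=(D^{\flat})^*\varphi$. Its only possible exponent in corank $l\leq i$ is $(s_l-2)/2$, and it has none in corank $>i$. These exponents are negative, and they are less than $-s_l/2$ for $l<i$.

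For $0\ne\phi\in S(F)$, the section $y_F^{-1}\phi$ is harmonic by Lemma \ref{lem: Laplace}, and $D^{\flat}\db$ maps it to a nonzero holomorphic section. So the Casimir operator has the same eigenvalue on holomorphic sections of $E$ and of $E^{\flat}$. Hence $\Box h'=0$. As $h'$ is square-integrable, it is coclosed, and it is admissible by \eqref{eqn: Cayley}.

Now apply Proposition \ref{prop: MS} with $\tilde f\in M^{(i)}$. By \eqref{eqn: adjoint} and \eqref{eqn: Cayley},
\[
0=\sum_{F\in\mathcal{C}(i)}\langle D^{\flat}\psi_F,g_F^{\flat}\rangle_F=\beta'(0)\sum_{F\in\mathcal{C}(i)}\langle f_F^{\flat},g_F^{\flat}\rangle_F .
\]
The last sum is a positive multiple of $\langle\Phi^{(i)}(\tilde f),(g_F)_F\rangle$.
\end{proof}

\subsection{The case $s_i=1/2$}\label{ssec: half}

Outside the special case we define
\[
\mathcal{R}_i=\{g(h)\mid h\in\mathcal{H}\}.
\]
In the special case the cusps $F$ of corank $1$ contribute as well. For such an $F$ we have $s_2'=1$. Let $B(F)$ be the target of its own Siegel operator of corank $1$, and $B^{\flat}(F)\subset B(F)$ the subspace coming from $E_F^{\flat}$. We define $\mathcal{R}_2$ as the sum of $g(\mathcal{H})$ and the images of the $B^{\flat}(F)$ under the adjoints of the restriction maps $B_2\to B(F)$.

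\begin{proof}[Proof of Theorem \ref{thm: main} (3)]
By \eqref{eqn: kappa} we have $s_j\leq0$ for $j<i$. So Proposition \ref{prop: MS}, with $\tilde f\in M^{(i)}$ and $h'\in\mathcal{H}$, shows that $\im\Phi^{(i)}\perp g(\mathcal{H})$. Conversely, if $f\perp g(\mathcal{H})$ has an Eisenstein system, its obstruction vanishes by \eqref{eqn: norm}, so $f\in\im\Phi^{(i)}$. By Lemma \ref{lem: Eis} this finishes the proof outside the special case.

In the special case, the proof of Lemma \ref{lem: Eis} shows that $f$ has an Eisenstein system exactly when it lifts to every cusp $F$ of corank $1$. Elements of $\im\Phi^{(2)}$ do lift. By part (2) applied to $F$, this condition is orthogonality to the additional summands of $\mathcal{R}_2$.
\end{proof}

\section{The range $s_i\leq0$}\label{sec: fail}

\begin{proof}[Proof of Theorem \ref{thm: fail}]
By averaging, surjectivity for a group implies surjectivity for the arithmetic groups containing it. So it suffices to derive a contradiction from surjectivity for all congruence subgroups.

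Let $P$ be the parabolic $\Q$-subgroup attached to a cusp $F$ of corank $i$, and let $\vartheta\colon P\to\mathbb{G}_m$ be the determinant of its action on $U(F)$. Put $c=N_i/(2\dim U(F))$. By strong approximation, the union of the spaces $B_i$ over all congruence subgroups is the normalized induction from $P(\mathbb{A}_f)$ of $\mathcal{S}\otimes|\vartheta|^{cs_i}$. Here $\mathcal{S}\neq0$ is an admissible space of automorphic forms on the Levi quotient, unitary for the Petersson product. It is stable under multiplication by $\omega\circ\vartheta$ for every even Dirichlet character $\omega$.

Choose an irreducible $\sigma\subset\mathcal{S}$, and a prime $p$ at which the group is split and $\sigma$ is unramified. A spherical Hecke operator $T$ at $p$ acts on the spherical vector of ${\rm Ind}(\sigma_p\otimes\zeta^{{\rm ord}_p\vartheta})$ by a Laurent polynomial $\Lambda(\zeta)=\sum\Lambda_m\zeta^m$. By the Satake isomorphism we can take $T$ self-adjoint with $\Lambda$ nonconstant. Then $\Lambda$ is real on the unit circle.

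The values $\omega(p)$ include infinitely many roots of unity. So for infinitely many $\zeta$ with $|\zeta|=p^{-cs_i}$, there is at some level a $T$-eigenvector in $B_i$ with eigenvalue $\Lambda(\zeta)$. Lift it to $f\in M^{(i)}$ orthogonal to $M^{(i-1)}$. The products involved converge by (A2), and $Tf=\Lambda(\zeta)f$.

If $s_i<0$, then $f$ is square-integrable, so $\Lambda(\zeta)$ is real. Thus $\Lambda$ is real on two concentric circles. It is therefore constant, a contradiction.

Let $s_i=0$. Normalize the $y_F$ by the adelic height $|\vartheta|^{2c}$, and put $\chi_R=\chi(\varrho-R)$ as in Proposition \ref{prop: MS}. Self-adjointness gives $\langle T(\chi_Rf)-\chi_RTf,f\rangle=0$. The integrand is supported where $\varrho-R$ is bounded. By (A2) it satisfies the bound \eqref{eqn: rays} with only the term $j=i$. As in the proof of Proposition \ref{prop: MS}, we may therefore replace $f$ by $f_F$ and $\varrho$ by $b_F$ in the limit $R\to\infty$.

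On the family $(y_F^zf_F)_F$, the operator $T$ acts by $\Lambda(\zeta p^{-2cz})$. Hence it sends $\chi(b_F-R)f_F$ to $\sum_m\Lambda_m\zeta^m\chi(b_F-R-mc'')f_F$ for a constant $c''>0$. Integrating over $b_F$ gives $\zeta\Lambda'(\zeta)\|\Phi^{(i)}f\|^2=0$. So $\Lambda'$ has infinitely many zeros, again a contradiction.
\end{proof}

\section{Examples}\label{sec: example}

For irreducible $\D$, formula \eqref{eqn: kappa} turns Theorem \ref{thm: main} (1) into the following table, where $\nu=\nu_i$. For $d>1$ each bound is lowered by $1$.
\[
\begin{array}{c|c|c}
G& k_{can}&\Phi^{(i)}\text{ is surjective for}\\ \hline
{\rm Sp}(2g,\R)&g+1&k>g-(\nu-3)/2\\
{\rm SU}(p,q)&p+q&k>p+q-\nu+1\\
{\rm SO}^*(2n)&2n-2&k>2n-2\nu\\
{\rm SO}(2,n)&n&k>n,\ n/2+1\quad(\nu=1,2)\\
E_{6(-14)}&12&k>12,\ 9\quad(\nu=1,2)\\
E_{7(-25)}&18&k>18,\ 14,\ 10\quad(\nu=1,2,3)
\end{array}
\]

\subsection{Siegel modular varieties}

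Cusp forms on the cusps of genus $m=g-i$ lift to genus $g$ in weight $(k_1,\dots,k_m,k,\dots,k)$ as soon as $k>(g+m+3)/2$. This is Weissauer's bound, now for every level and also for half-integral weight.

The bound is sharp. Take $\G={\rm Sp}(2g,\Z)$ with $g\equiv1\bmod 8$, and take $i=g$ and $k=(g+3)/2$. Then $B_g$ has dimension $1$. The theta series of an even unimodular lattice of rank $g-1$ is a form in $M(E^{\flat})$ with constant term $1$. By Theorem \ref{thm: main} (2), $\Phi^{(g)}=0$, in agreement with \cite{We}.

\subsection{Tube domains}

Let $\D$ be an irreducible tube domain of dimension $n$ and rank $\nu$ which has $0$-dimensional cusps, and consider scalar weights. Here $\kappa_r=n/\nu$. The values at the $0$-dimensional cusps can be prescribed freely when $k>n/\nu+1$. In weight $n/\nu+1$, the linear relations among them are exactly those given by the values of the modular forms of weight $n/\nu-1$. For $E_{7(-25)}$ these two weights are $10$ and $8$, whereas the canonical weight is $18$.

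\end{document}
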